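\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bM{\mathbb{M}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bellman's equations and the maximum principle]
{Bellman's equations with VMO coefficients via the
Aleksandrov maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's theorem on the
$W^{2}_{p}(\bR^{d})$-solvability, $p>d$, of Bellman's equations with
VMO coefficients. The Aleksandrov maximum principle is the only fact
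taken from the theory of elliptic equations.
\end{abstract}

\maketitle

\section{Main result}

Fix an integer $d\geq1$ and numbers $\delta\in(0,1)$, $K\geq0$.
We write $\cS$ for the space of symmetric $d\times d$ matrices, with
the scalar product $a\cdot M=a^{ij}M^{ij}$ (repeated indices are
summed) and the corresponding norm. Its subset $\cS_{\delta}$
consists of the matrices with all eigenvalues in
$[\delta,\delta^{-1}]$. The open ball in $\bR^{d}$ with center $x$
and radius $r$ is $B_{r}(x)$, and $B_{r}=B_{r}(0)$. Lebesgue measure
is denoted by $|\cdot|$, and $(g)_{B}$ is the mean value of $g$ over
$B$. The Lebesgue and Sobolev spaces $\cL_{p}$ and $W^{2}_{p}$ are
taken over $\bR^{d}$ unless a domain is shown. Relations involving the
Hessian $D^{2}u$ are meant almost everywhere.

The data are a separable metric space $\Omega$ and functions
$a,b,c,f$ of $(\omega,x)\in\Omega\times\bR^{d}$ with values in
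$\cS_{\delta}$, $\bR^{d}$, $[0,\infty)$, $\bR$, respectively. They
are continuous in $\omega$, measurable in $x$, and such that
$$
|b|+c\leq K,\qquad \bar f(x):=\sup_{\omega}|f(\omega,x)|<\infty .
$$
The next condition contains a small parameter $\theta$.

\begin{assumption}\label{vmo}
For some $R_{0}\in(0,\infty)$ and all balls $B$ of radius at most
$R_{0}$,
$$
\frac{1}{|B|}\int_{B}\sup_{\omega}
|a(\omega,x)-(a)_{B}(\omega)|\,dx\leq\theta .
$$
\end{assumption}

Our subject is Bellman's equation in $\bR^{d}$,
\begin{equation}\label{bellman}
\sup_{\omega\in\Omega}\big[a(\omega,x)\cdot D^{2}u+b(\omega,x)\cdot Du
-(c(\omega,x)+\lambda)u+f(\omega,x)\big]=0 .
\end{equation}

\begin{theorem}[Krylov \cite{Kr10}]\label{main}
For every $p\in(d,\infty)$ there are $\theta\in(0,1)$ and $N$,
depending only on $p,d,\delta$, with the following property. Let
Assumption \ref{vmo} hold with this $\theta$, and let
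$\lambda\geq\lambda_{0}:=\max(K,K^{2},R_{0}^{-2})$. Then every
solution $u\in W^{2}_{p}$ of \eqref{bellman} obeys
\begin{equation}\label{estimate}
\lambda\|u\|_{\cL_{p}}+\|D^{2}u\|_{\cL_{p}}\leq N\|\bar f\|_{\cL_{p}},
\end{equation}
and, if $\bar f\in\cL_{p}$, there is exactly one such solution.
\end{theorem}

In \cite{Kr10} the condition $\bar f\in\cL_{p}$ is tacit, and the
dependence of $\lambda_{0}$ on $R_{0}$ appears in the proof but not in
the statement. Section \ref{comments} shows that this dependence is
unavoidable.

The proof in \cite{Kr10} has three main ingredients. They are the
Evans--Krylov theory ($C^{2,\alpha}$-estimates and classical
solvability of the Dirichlet problem), Lin's estimate \cite{Lin} of
$D^{2}u$ in $\cL_{\gamma}$ for small $\gamma>0$, and a
Fefferman--Stein theorem for such exponents. The later extensions
\cite{DKL,Kr13,Kr18,DK} keep this scheme. Caffarelli's method
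\cite{Ca,CC,LZ} does without sharp functions. However, it also needs
an estimate of Lin's type, the Krylov--Safonov theory, and regular
solutions of the Dirichlet problem with frozen coefficients.

None of these results is used below, and neither is the linear
$\cL_{p}$-theory. The main point is that convexity, combined with the
weak continuity of $2\times2$ minors, turns weak convergence of the
Hessians of approximate solutions into strong convergence
(Lemma \ref{key}). The limit has a bounded Hessian by Bernstein's
method, and one application of Vitali's lemma then gives the estimate.
The price is that $\theta$ and $N$ come from a compactness argument
and are not explicit.

Here is what we take for granted. Let
$$
P(M)=\max_{a\in\cS_{\delta}}a\cdot M
=\delta^{-1}\tr M_{+}-\delta\tr M_{-}.
$$

\smallskip\noindent
\textbf{Aleksandrov's principle} (\cite[Theorem 9.1]{GT}).
\emph{Let $B$ be a ball of radius $r\leq1$,
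$w\in W^{2}_{d}(B)\cap C(\bar B)$, and $g\geq0$. If
$P(D^{2}w)+|Dw|\geq-g$ on $\{w>0\}$, then}
\begin{equation}\label{abp}
\sup_{B}w\leq\sup_{\partial B}w_{+}+N(d,\delta)\,r\|g\|_{\cL_{d}(B)} .
\end{equation}

From real analysis we need Vitali's covering lemma, the
Hardy--Littlewood maximal theorem, and Morrey's inequality with two of
its consequences for $q>d$: the embedding
$W^{2}_{q}(B)\subset C^{1}(\bar B)$ is compact, and the gradient of
$u\in W^{2}_{q}(B)$ is differentiable almost everywhere, with
derivative $D^{2}u$.

Several of our steps adapt known ideas. Lemma \ref{limit} is a
classical stability result (see \cite{Ev78,Kr85,CCKS}), and
Lemma \ref{zero} is essentially the resolvent bound that \cite{Kr10}
extracts from \cite{Kr85}. Lemma \ref{bernstein} is Bernstein's
estimate (see \cite[Chapter 9]{CC}). Running it on difference
quotients with the help of averaged translates is an idea found in
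\cite{RTW}, where it is traced to Cabr\'e, Dipierro, and Valdinoci.
The use of minors comes from the compensated compactness of Murat and
Tartar (see \cite{Ev90}), although we have not seen it applied to
$W^{2}_{p}$-estimates as in Lemma \ref{key}. The comparison of level
sets in Theorem \ref{apriori} descends from \cite{Ca,CP}. In the
existence proof we pass to the limit in a monotone scheme as in
\cite{BS}. We also follow the strategy of \cite{Kr13} of first
modifying the equation so that finite differences give solutions with
bounded Hessians, though our modification is different.

Section \ref{constant} treats equations with constant coefficients,
and Section \ref{proof} contains the proof of Theorem \ref{main}.

\section{Equations with constant coefficients}\label{constant}

Call $F:\cS\to\bR$ \emph{elliptic} if $F(M)-F(M')\leq P(M-M')$ for all
$M,M'$. Such functions are Lipschitz with a constant $N(d,\delta)$.
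Let $\cF$ be the set of convex elliptic $F$ with $F(0)=0$. It is
compact with respect to locally uniform convergence and invariant
under $F\mapsto t^{-1}F(t\,\cdot)$, $t>0$.

In this section $q\in(d,\infty)$. We will use without comment that a
sequence which is bounded in $\cL_{q}(B)$ and converges in measure
converges in $\cL_{s}(B)$ for $s<q$. The first lemma allows dependence
on $x$, because it is needed again in Section \ref{proof}.

\begin{lemma}\label{limit}
Let $B$ be a ball, $u_{n},u\in W^{2}_{q}(B)$, and $u_{n}\to u$
uniformly. Let $F_{n}(x,M)$ and $F(x,M)$ be elliptic in $M$, and let
$F_{n}(\cdot,M)\to F(\cdot,M)$ in $\cL_{d}(B)$ for each $M$. If
$F_{n}(x,D^{2}u_{n})=0$ in $B$, then $F(x,D^{2}u)=0$ in $B$.
\end{lemma}

\begin{proof}
Almost every $y\in B$ is a point of differentiability of $Du$ and a
Lebesgue point of $F_{\pm}^{d}(\cdot,M)$ for all rational $M$. Take
such a $y$ and a rational $M>D^{2}u(y)$, and put
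\begin{equation}\label{taylor}
\phi(x)=u(y)+Du(y)\cdot(x-y)+\tfrac12M(x-y)\cdot(x-y).
\end{equation}
For some $\eps>0$ we have $u-\phi\leq-\eps|x-y|^{2}$ near $y$. By
ellipticity, $P(D^{2}(u_{n}-\phi))\geq-F_{n}(x,M)$. Apply \eqref{abp}
to $u_{n}-\phi+\eps r^{2}$ in a small ball $B_{r}(y)$ and let
$n\to\infty$. This gives
$$
\eps r^{2}\leq Nr\|F_{+}(\cdot,M)\|_{\cL_{d}(B_{r}(y))}.
$$
Dividing by $r^{2}$ and letting $r\to0$, we get $F(y,M)>0$. Hence
$F(y,D^{2}u(y))\geq0$. The opposite inequality follows in the same
way, with $M<D^{2}u(y)$ and $\phi-u_{n}$ in place of $u_{n}-\phi$.
\end{proof}

Suppose that $F\in\cF$, $v\in W^{2}_{q}(B_{1})$, and $F(D^{2}v)=0$ in
$B_{1}$. By ellipticity, the subgradients of $F$ lie in
$\cS_{\delta}$. Let $a_{v}(x)$ be the subgradient of least norm at the
point $D^{2}v(x)$. It is measurable in $x$, and for almost all $x$
\begin{equation}\label{support}
F(M)\geq a_{v}(x)\cdot(M-D^{2}v(x))\quad\text{for all }M\in\cS .
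\end{equation}
In the next two proofs $L=a_{v}^{ij}D_{ij}$.

\begin{lemma}\label{bernstein}
Let $F\in\cF$, $v\in W^{2}_{q}(B_{1})$, $F(D^{2}v)=0$, and $|Dv|\leq1$
in $B_{1}$. Then $|D^{2}v|\leq N_{0}=N_{0}(d,\delta)$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and $h\in(0,1/4)$. For $x\in B_{3/4}$ and
$|s|\leq h$ let $v_{s}(x)=v(x)-v(x+se)$. Then $|v_{s}|\leq|s|$, and
\eqref{support} with $M=D^{2}v(x+se)$ shows that $Lv_{s}\geq0$. Put
$$
w=h^{-2}(v_{h}+v_{-h}),\qquad
Z=h^{-3}\int_{-h}^{h}(|s|+v_{s})^{2}\,ds ,
$$
so that $Lw\geq0$ and $0\leq Z\leq3$. The identity
$\partial_{s}(v_{s}+v_{-s})=e\cdot(Dv_{s}-Dv_{-s})$ yields
$|w|\leq h^{-2}\int_{-h}^{h}|Dv_{s}|\,ds$. Since $|s|+v_{s}\geq0$, it
follows that
$$
LZ\geq2\delta h^{-3}\int_{-h}^{h}|Dv_{s}|^{2}\,ds\geq\delta w^{2}.
$$
Take $\zeta\in C^{\infty}_{0}(B_{3/4})$ equal to $1$ on $B_{1/2}$.
Then $\zeta^{2}w_{+}^{2}\in W^{2}_{q}(B_{3/4})$ and, by completing the
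square,
\begin{align*}
L(\zeta^{2}w_{+}^{2})&\geq2\zeta^{2}a_{v}^{ij}D_{i}w_{+}D_{j}w_{+}
+8\zeta w_{+}a_{v}^{ij}D_{i}\zeta D_{j}w_{+}+w_{+}^{2}L(\zeta^{2})\\
&\geq-N(d,\delta)w^{2}.
\end{align*}
Thus $L(\zeta^{2}w_{+}^{2}+NZ/\delta)\geq0$ in $B_{3/4}$, and
\eqref{abp} gives $w_{+}^{2}\leq3N/\delta$ in $B_{1/2}$. As $h\to0$,
$w$ tends to $-e^{i}e^{j}D_{ij}v$ in the sense of distributions.
Since $e$ is arbitrary, $\tr(D^{2}v)_{-}\leq N(d,\delta)$ in
$B_{1/2}$. Finally, the inequality $0=F(0)-F(D^{2}v)\leq P(-D^{2}v)$
says that $\tr(D^{2}v)_{+}\leq\delta^{-2}\tr(D^{2}v)_{-}$.
\end{proof}

The next lemma is the heart of the proof. It is important that the
level $N_{0}+1$ does not depend on $\eps$.

\begin{lemma}\label{key}
For each $\eps\in(0,1)$ there is
$\eta=\eta(\eps,q,d,\delta)\in(0,1)$ such that, if $F\in\cF$,
$u\in W^{2}_{q}(B_{1})$, and
$$
\sup_{B_{1}}|Du|\leq1,\qquad
(|D^{2}u|^{q})_{B_{1}}^{1/q}\leq\eps^{-1},\qquad
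(|F(D^{2}u)|)_{B_{1}}\leq\eta,
$$
then $|B_{1/2}\cap\{|D^{2}u|>N_{0}+1\}|\leq\eps|B_{1/2}|$.
\end{lemma}

\begin{proof}
Otherwise, for some $\eps$, there are counterexamples $F_{n},u_{n}$
with $\eta=1/n$ and $u_{n}(0)=0$. Along a subsequence,
$F_{n}\to F\in\cF$ locally uniformly, and $u_{n}\to v$ weakly in
$W^{2}_{q}(B_{1})$ and strongly in $C^{1}(\bar B_{1})$. Since the
$D^{2}u_{n}$ are bounded in $\cL_{q}(B_{1})$, we have
$F(D^{2}u_{n})\to0$ in measure, and hence in $\cL_{d}(B_{1})$.
Lemma \ref{limit}, applied to the functions $F(M)-F(D^{2}u_{n}(x))$,
gives $F(D^{2}v)=0$. By Lemma \ref{bernstein}, $|D^{2}v|\leq N_{0}$ in
$B_{1/2}$. To reach a contradiction it suffices to show that
$D^{2}w_{n}\to0$ in measure, where $w_{n}=u_{n}-v$.

By \eqref{support}, the functions $F(D^{2}u_{n})-Lw_{n}$ are
nonnegative. Their integrals tend to zero, because $D^{2}w_{n}\to0$
weakly and $a_{v}$ does not depend on $n$. So they tend to zero in
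$\cL_{1}(B_{1})$, and therefore
$$
Lw_{n}\to0\quad\text{in }\cL_{1}(B_{1}).
$$
If $d=1$, this is all we need.

If $d\geq2$, then $q>2$ and $Lw_{n}\to0$ in $\cL_{2}(B_{1})$. Consider
\begin{align*}
Q^{ij}_{n}&:=D_{ik}w_{n}D_{jk}w_{n}-D_{ij}w_{n}\Delta w_{n}\\
&=D_{k}(D_{i}w_{n}D_{jk}w_{n})-D_{j}(D_{i}w_{n}\Delta w_{n}).
\end{align*}
The second equality is clear for smooth functions and holds for
$w_{n}$ in the sense of distributions by mollification. Since
$Dw_{n}\to0$ uniformly, it shows that $Q^{ij}_{n}\to0$ as
distributions. These functions are bounded in $\cL_{q/2}(B_{1})$ and
$q/2>1$, so they tend to zero weakly in that space. Consequently,
\begin{align*}
\delta\int_{B_{1}}|D^{2}w_{n}|^{2}\,dx
&\leq\int_{B_{1}}a_{v}^{ij}D_{ik}w_{n}D_{jk}w_{n}\,dx\\
&=\int_{B_{1}}a_{v}^{ij}Q^{ij}_{n}\,dx
+\int_{B_{1}}Lw_{n}\,\Delta w_{n}\,dx\to0 .\qedhere
\end{align*}
\end{proof}

The last lemma of this section serves only to prove existence. Put
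$$
\Lambda=\cS_{\delta}\times\bar B_{1}\times[1,2],\qquad
Ju=(D^{2}u,Du,-u),
$$
so that $m\cdot Ju=a\cdot D^{2}u+b\cdot Du-cu$ for
$m=(a,b,c)\in\Lambda$.

\begin{lemma}\label{scheme}
Let $\alpha$ run through a nonempty set, let $m_{\alpha}\in\Lambda$,
and let $g_{\alpha}\in C^{2}(\bR^{d})$ satisfy
$|g_{\alpha}|,|Dg_{\alpha}|,|D^{2}g_{\alpha}|\leq C$ with a constant
$C$ independent of $\alpha$. Then the equation
$\sup_{\alpha}[m_{\alpha}\cdot Ju+g_{\alpha}]=0$ has a solution
$u\in W^{2}_{\infty}$.
\end{lemma}

\begin{proof}
For $h\in(0,1)$ and $m=(a,b,c)\in\Lambda$ define
\begin{align*}
T^{m}_{h}\phi(x)&=e^{-ch}\,2^{-d}\sum_{\xi\in\{-1,1\}^{d}}
\phi\big(x+hb+(2ha)^{1/2}\xi\big),\\
S_{h}\phi&=\sup_{\alpha}\big[T^{m_{\alpha}}_{h}\phi+hg_{\alpha}\big].
\end{align*}
For smooth $\phi$, Taylor's formula gives
\begin{equation}\label{consistent}
h^{-1}(T^{m}_{h}\phi-\phi)\to m\cdot J\phi\quad\text{as }h\to0,
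\end{equation}
uniformly in $m$ and locally uniformly in $x$.

Let $\cK$ be the set of functions $\phi$ such that $|\phi|\leq2C$,
$\phi$ is Lipschitz with constant $2C$, and $\phi+C|x|^{2}$ is convex.
These properties survive translations, averages, and suprema, and
$2e^{-h}+h\leq2$. Hence $S_{h}$ maps $\cK$ into itself. It is a
contraction in the uniform norm, so it has a fixed point
$u_{h}\in\cK$. Along a sequence $h\to0$ we have $u_{h}\to u\in\cK$
locally uniformly.

Fix one $m_{\alpha}=(a,b,c)$. We have
$h^{-1}(T^{m_{\alpha}}_{h}u_{h}-u_{h})\leq C$, and the adjoint of
$T^{(a,b,c)}_{h}$ is $T^{(a,-b,c)}_{h}$. By \eqref{consistent},
$m_{\alpha}\cdot Ju\leq C$ in the sense of distributions. Thus the
nonnegative matrix-valued measure $\mu=D^{2}(u+C|x|^{2})$ satisfies
$\delta\tr\mu\leq a\cdot\mu\leq\mathrm{const}\,dx$, and so
$u\in W^{2}_{\infty}$.

Let $Du$ be differentiable at $y$, let $M>D^{2}u(y)$, and define
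$\phi$ by \eqref{taylor}. On a small closed ball centered at $y$ the
function $u-\phi$ has a strict maximum at $y$. Therefore the maximum
$\gamma_{h}$ of $u_{h}-\phi$ over this ball tends to zero and is
attained at points $y_{h}\to y$. The function
$\phi_{h}=\phi+\gamma_{h}$ dominates $u_{h}$ in the ball and equals it
at $y_{h}$. Hence, for small $h$,
$$
0=h^{-1}(S_{h}u_{h}-u_{h})(y_{h})
\leq h^{-1}(S_{h}\phi_{h}-\phi_{h})(y_{h}).
$$
By \eqref{consistent} the right-hand side tends to
$\sup_{\alpha}[m_{\alpha}\cdot J\phi+g_{\alpha}](y)$. Letting
$M\to D^{2}u(y)$, we get
$\sup_{\alpha}[m_{\alpha}\cdot Ju+g_{\alpha}](y)\geq0$. Using
$M<D^{2}u(y)$ and minima instead gives the opposite inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

From now on $p\in(d,\infty)$, and constants $N,N_{1},N_{2}$ depend
only on $p,d,\delta$. Let $\cP(z)=\max_{m\in\Lambda}m\cdot z$.

\begin{lemma}\label{zero}
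Let $u\in W^{2}_{p}\cup W^{2}_{\infty}$, $0\leq g\in\cL_{p}$, and
\begin{equation}\label{extremal}
\cP(Ju)\geq-g,\qquad \cP(-Ju)\geq-g .
\end{equation}
Then $\|u\|_{\cL_{p}}\leq N\|g\|_{\cL_{p}}$.
\end{lemma}

\begin{proof}
Let $\kappa=(3+2d/\delta)^{-1}$. Given $y$, put
$s=\sup_{B_{1}(y)}|u|$ and
$$
w=u-s(1-\kappa+\kappa|x-y|^{2}).
$$
Then $w\leq0$ on $\partial B_{1}(y)$. At the points of $B_{1}(y)$
where $w>0$ we have $u>s(1-\kappa)$, so that
$\cP(Ju)=P(D^{2}u)+|Du|-u$ and
$$
P(D^{2}w)+|Dw|\geq u-g-s\kappa(2d/\delta+2)\geq-g .
$$
By \eqref{abp} and the same argument for $-u$,
$$
|u(y)|\leq(1-\kappa)\sup_{B_{1}(y)}|u|+N\|g\|_{\cL_{p}(B_{1}(y))}.
$$
Since $u$ is bounded, $U(x):=\sup_{y}e^{-\kappa|x-y|}|u(y)|$ is
finite, and the last inequality implies
$$
U(x)\leq(1-\kappa)e^{\kappa}U(x)
+N\|e^{-\kappa|x-\cdot|}g\|_{\cL_{p}} .
$$
As $(1-\kappa)e^{\kappa}<1$, we obtain
$|u(x)|^{p}\leq N\int e^{-p\kappa|x-y|}g^{p}(y)\,dy$. It remains to
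integrate in $x$.
\end{proof}

We state the main estimate in a form that covers both
\eqref{bellman} and its approximations.

\begin{theorem}\label{apriori}
There is $\theta=\theta(p,d,\delta)\in(0,1)$ with the following
property. Let $u$ and $g$ be as in Lemma \ref{zero}. Suppose that for
each ball $B$ of radius at most $1$ there are $F_{B}\in\cF$ and a
measurable $\beta_{B}:B\to[0,d/\delta]$ such that
$(\beta_{B})_{B}\leq\theta$ and
\begin{equation}\label{frozen}
|F_{B}(D^{2}u)|\leq2\beta_{B}|D^{2}u|+|Du|+2|u|+g\quad\text{in }B .
\end{equation}
Then $u\in W^{2}_{p}$ and $\|u\|_{W^{2}_{p}}\leq N\|g\|_{\cL_{p}}$.
\end{theorem}

\begin{proof}
Let $q=(p+d)/2$ and $q'=q/(q-1)$. Take $\eps\in(0,1)$, to be fixed
below, and the corresponding $\eta$ from Lemma \ref{key}. As
$\beta_{B}\leq d/\delta$, we can choose
$\theta=\theta(\eps,p,d,\delta)$ so small that
$2(\beta_{B}^{q'})_{B}^{1/q'}\leq\eps\eta$. Let $\bM$ be the
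uncentered maximal operator. For $R>0$ put
$$
G=\big(\bM(|D^{2}u|^{q}I_{B_{R+1}})\big)^{1/q},\qquad
V(x)=\sup_{B_{1}(x)}(|Du|+2|u|),
$$
$$
\Phi=\eps G+2\eta^{-1}(V+\bM g).
$$
If $x\in B_{R}$, $r\leq1$, and $B=B_{r}(x)$, then by \eqref{frozen}
and H\"older's inequality
\begin{equation}\label{averages}
(|D^{2}u|^{q})_{B}^{1/q}\leq\eps^{-1}\Phi(x),\qquad
(|F_{B}(D^{2}u)|)_{B}\leq\eta\Phi(x).
\end{equation}

Fix $t>0$. Let $E$ be the set of $x\in B_{R}$ at which $Du$ is
differentiable, $|D^{2}u(x)|>(N_{0}+d)t$, and $\Phi(x)\leq t$. For
$x\in E$ the function
$$
\sigma(r)=r^{-1}\sup_{B_{r}(x)}|Du-Du(x)|
$$
is continuous, $\sigma(0+)\geq|D^{2}u(x)|/\sqrt d>t$, and
$\sigma(1)\leq2V(x)\leq t$. Choose $r=r(x)\in(0,1]$ with
$\sigma(r)=t$, and let $B=B_{r}(x)$. This choice has two consequences.

First, since $\sigma(r)\leq t$ and \eqref{averages} holds,
Lemma \ref{key} applies to $t^{-1}F_{B}(t\,\cdot)$ and the function
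$y\mapsto(u(x+ry)-ry\cdot Du(x))/(tr^{2})$. It yields
$$
|E\cap B_{r/2}(x)|\leq\eps|B_{r/2}| .
$$
Second, by Morrey's inequality,
$t=\sigma(r)\leq N_{1}(|D^{2}u|^{q})_{B}^{1/q}$, and therefore
$B\subset\{N_{1}G\geq t\}$.

By Vitali's lemma, we can select countably many disjoint balls among
the $B_{r(x)/10}(x)$, $x\in E$, so that the corresponding balls
$B_{r(x)/2}(x)$ cover $E$. Hence
$|E|\leq5^{d}\eps|\{N_{1}G\geq t\}|$, which implies
\begin{multline*}
|B_{R}\cap\{|D^{2}u|>(N_{0}+d)t\}|\\
\leq5^{d}\eps|\{N_{1}G\geq t\}|+|B_{R}\cap\{\Phi>t\}| .
\end{multline*}
Multiply this by $t^{p-1}$, integrate in $t$, and use the maximal
theorem in $\cL_{p/q}$ and $\cL_{p}$. For
$A(R)=\int_{B_{R}}|D^{2}u|^{p}\,dx$ we obtain
$$
A(R)\leq N_{2}\eps A(R+1)
+N_{2}\eta^{-p}\Big(\int_{B_{R}}V^{p}\,dx+\|g\|^{p}_{\cL_{p}}\Big),
$$
where $N_{2}\geq1$ does not depend on $\eps$. We now set
$\eps=1/(4N_{2})$, which also fixes $\eta$ and $\theta$.

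The embedding $W^{2}_{p}(B_{1})\subset C^{1}(\bar B_{1})$ being
compact, for each $\gamma>0$ there is $C=C(\gamma,p,d)$ such that
\begin{equation}\label{interpolation}
V^{p}(x)\leq\int_{B_{1}(x)}\big(\gamma|D^{2}u|^{p}+C|u|^{p}\big)\,dy .
\end{equation}
Integrate this over $B_{R}$, take $\gamma$ small, and use
Lemma \ref{zero}. The result is
$$
A(R)\leq\tfrac12A(R+1)+N\|g\|^{p}_{\cL_{p}}\quad\text{for all }R>0 .
$$
By iteration, $A(R)\leq2^{-k}A(R+k)+2N\|g\|_{\cL_{p}}^{p}$. Here
$A(R+k)=O(k^{d})$, because $u\in W^{2}_{p}\cup W^{2}_{\infty}$.
Letting $k\to\infty$ and then $R\to\infty$, we get the estimate of
$D^{2}u$. The estimates of $u$ and $Du$ follow from Lemma \ref{zero}
and \eqref{interpolation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\theta$ from Theorem \ref{apriori}. We may assume that
$\bar f\in\cL_{p}$ and, after passing to a dense subset, that $\Omega$
is countable. The substitution
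$u\mapsto\lambda u(\cdot/\sqrt\lambda)$ replaces $\lambda$ with $1$
and $R_{0}$ with $\sqrt\lambda R_{0}$, and divides $b$ by
$\sqrt\lambda$ and $c$ by $\lambda$. Since $\lambda\geq\lambda_{0}$,
we may therefore assume that
$$
\lambda=1,\qquad R_{0}=1,\qquad \ell:=(a,b,c+1)\in\Lambda .
$$
Equation \eqref{bellman} becomes $H(x,Ju)=0$, where
$$
H(x,z)=\sup_{\omega}[\ell(\omega,x)\cdot z+f(\omega,x)].
$$
With $g=\bar f$ we have
\begin{equation}\label{structure}
H(x,z)-H(x,z')\leq\cP(z-z'),\qquad |H(x,0)|\leq g(x).
\end{equation}

\emph{Estimate and uniqueness.} By \eqref{structure}, every solution
$u\in W^{2}_{p}$ satisfies \eqref{extremal}. It also satisfies
\eqref{frozen} with
$$
F_{B}(M)=\sup_{\omega}\,(a)_{B}(\omega)\cdot M,\qquad
\beta_{B}=\sup_{\omega}|a(\omega,\cdot)-(a)_{B}(\omega)| .
$$
So Theorem \ref{apriori} gives \eqref{estimate}. The difference of two
solutions satisfies \eqref{extremal} with $g=0$, and vanishes by
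Lemma \ref{zero}.

\emph{Existence.} Let $\rho_{n}\geq0$ be standard mollifiers, and let
$\ell_{n}$, $a_{n}$, $f_{n}$ be the convolutions in $x$ of $\ell$,
$a$, $f$ with $\rho_{n}$. Note that $\ell_{n}\in\Lambda$. We admit all
constant coefficients $m\in\Lambda$, at a cost for deviating from
$\ell_{n}$:
$$
H_{n}(x,z)=\sup_{\omega\in\Omega,\ m\in\Lambda}
\big[m\cdot z+f_{n}(\omega,x)-n|m-\ell_{n}(\omega,x)|^{2}\big].
$$
Now $x$ enters only the free terms. For fixed $n$, these are bounded
together with their first two derivatives, uniformly in
$\alpha=(\omega,m)$. By Lemma \ref{scheme} there is
$u_{n}\in W^{2}_{\infty}$ with $H_{n}(x,Ju_{n})=0$.

We claim that Theorem \ref{apriori} applies to $u_{n}$ with
$g=\rho_{n}*\bar f$. The function $H_{n}$ satisfies \eqref{structure}
with this $g$, which gives \eqref{extremal}. To check \eqref{frozen},
for $\hat a\in\cS_{\delta}$ put
$$
\psi(\hat a,M)=\max_{a'\in\cS_{\delta}}
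\big[a'\cdot M-n|a'-\hat a|^{2}\big].
$$
Then $H_{n}(x,(M,0,0))=\sup_{\omega}[\psi(a_{n},M)+f_{n}]$, and hence
\begin{equation}\label{leading}
\big|\sup_{\omega}\psi(a_{n},D^{2}u_{n})\big|
\leq|Du_{n}|+2|u_{n}|+g .
\end{equation}
Comparison with $a'=\hat a$ shows that the maximizer $a'$ satisfies
$n|a'-\hat a|\leq|M|$. Using it as a competitor for another
$\tilde a\in\cS_{\delta}$, we find
$$
\psi(\hat a,M)-\psi(\tilde a,M)
\leq2|M|\,|\hat a-\tilde a|+n|\hat a-\tilde a|^{2}.
$$
Subdividing the segment from $\hat a$ to $\tilde a$ removes the
quadratic term, so $\psi(\cdot,M)$ is Lipschitz with constant $2|M|$.
Therefore \eqref{leading} implies \eqref{frozen} with
$$
F_{B}(M)=\sup_{\omega}\psi((a_{n})_{B}(\omega),M),\qquad
\beta_{B}=\sup_{\omega}|a_{n}(\omega,\cdot)-(a_{n})_{B}(\omega)| .
$$
Here $F_{B}\in\cF$, since it vanishes at $0$ and is a supremum of
affine functions with slopes in $\cS_{\delta}$. Also
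$(\beta_{B})_{B}\leq\theta$, by Assumption \ref{vmo} and the
inequality
$$
\beta_{B}(x)\leq\int\rho_{n}(y)
\sup_{\omega}|a(\omega,x-y)-(a)_{B-y}(\omega)|\,dy .
$$
This proves the claim, and so
$\|u_{n}\|_{W^{2}_{p}}\leq N\|\bar f\|_{\cL_{p}}$. Along a
subsequence, $u_{n}\to u$ weakly in $W^{2}_{p}$ and in $C^{1}$ on
every ball.

It remains to pass to the limit. For each $\omega$ and $z$,
$$
\ell_{n}(\omega,\cdot)\cdot z+f_{n}(\omega,\cdot)\leq H_{n}(\cdot,z)
\leq\rho_{n}*H(\cdot,z)+|z|^{2}/(4n).
$$
As $\Omega$ is countable, $H_{n}(\cdot,z)\to H(\cdot,z)$ almost
everywhere. The $H_{n}$ are uniformly Lipschitz in $z$, so for almost
every $x$ the convergence is locally uniform in $z$. Hence, for each
$M\in\cS$,
$$
H_{n}(x,(M,Du_{n},-u_{n}))\to H(x,(M,Du,-u))
$$
almost everywhere. On any ball $B$ the left-hand sides are bounded in
$\cL_{p}(B)$, so they converge in $\cL_{d}(B)$. Lemma \ref{limit}
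gives $H(x,Ju)=0$.
\end{proof}

\section{Comments on the constant $\lambda_{0}$}\label{comments}

An example of a familiar type shows that in Theorem \ref{main} one
cannot choose $\lambda_{0}$ independently of $R_{0}$, even for linear
equations. Let $d=2$, $p=4$, $K=0$, and, in polar coordinates,
$v=r^{\gamma}\cos2\varphi$ with $\gamma\in(3/2,2)$. The matrices
$r^{2-\gamma}D^{2}v$ are uniformly bounded, and their determinant is
$$
-\gamma(\gamma-1)(4-\gamma)\cos^{2}2\varphi
-4(\gamma-1)^{2}\sin^{2}2\varphi\leq-1 .
$$
Thus the eigenvalues of $D^{2}v$ have opposite signs and comparable
sizes. It follows that $a\cdot D^{2}v=0$ for a measurable
$\cS_{\delta}$-valued $a$, with $\delta$ independent of $\gamma$.

Let $u=\zeta v\in W^{2}_{4}$, where $\zeta\in C^{\infty}_{0}(\bR^{2})$
equals $1$ near the origin. The mollifications $a_{n}$ of $a$ are
uniformly continuous, so for any $\theta$ each of them satisfies
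Assumption \ref{vmo} with some $R_{0}$. If $\lambda_{0}$ did not
depend on $R_{0}$, we would have
$$
\|D^{2}u\|_{\cL_{4}}\leq N\|a_{n}\cdot D^{2}u-\lambda u\|_{\cL_{4}}
$$
with $N$ and $\lambda$ independent of $n$ and $\gamma$. Letting
$n\to\infty$, we could replace $a_{n}$ with $a$. But as
$\gamma\downarrow3/2$, the right-hand side then stays bounded, while
the left-hand side tends to infinity.

\end{document}
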